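# Min-Max Regret Assignment and Cut Problems with Interval Uncertainty: The Factor Two Is Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** In min-max regret optimization, a solution is fixed before the costs are known and is then compared with the best solution in hindsight. If every cost lies in an interval, then optimizing for the interval midpoints gives a 2-approximation for every combinatorial problem. Whether this guarantee can be improved in general has been open since 2006.

We show that it cannot. The min-max regret assignment problem is NP-hard to approximate within $2-\varepsilon$ for every $\varepsilon>0$. This remains true if the benchmark in hindsight is multiplied by an arbitrary constant. For minimum $s$-$t$ cuts, a $(2-\varepsilon)$-approximation would give a constant-factor approximation for Min-UnCut, so known hardness results make the factor 2 optimal here as well. Finally, we prove unconditionally that algorithms with only oracle access to the nominal problem need exponentially many queries to beat the factor 2.

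## 1 Introduction

Decisions often have to be made before their costs are known. Robust optimization models this as a game, in which we choose a solution and an adversary chooses a cost scenario. Several of its main models have a third level, where another optimization problem is solved once the scenario is known. This level tends to make even simple problems hard.

Goerigk, Lendl and Wulf (2020) demonstrate this for the recoverable robust representatives selection problem, whose third level repairs the chosen solution. By dualizing that level, they evaluate any given solution in polynomial time. They then prove that finding the best solution is NP-hard and raise the question of approximation guarantees. In this paper we study the approximation question for the closely related min-max regret model, where it has been open for twenty years. Here the third level may exchange any number of items, and its result serves as a benchmark.

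Let $\mathcal X\subseteq\{0,1\}^n$ be the set of feasible solutions. We identify binary vectors with sets and write $\pmb c(\pmb x)=\sum_i c_ix_i$. The costs come from an interval uncertainty set
$$\mathcal U=\{\pmb c\in\mathbb R^n:\ \underline c_i\le c_i\le\overline c_i\ \ \forall i\in[n]\},\qquad \underline{\pmb c}\ge 0.$$
The three levels are the nominal problem, the adversarial problem and the min-max regret problem:
$$\mathrm{Opt}(\pmb c)=\min_{\pmb y\in\mathcal X}\pmb c(\pmb y),\qquad \mathrm{Adv}(\pmb x)=\max_{\pmb c\in\mathcal U}\big(\pmb c(\pmb x)-\mathrm{Opt}(\pmb c)\big),\qquad \mathrm{Reg}=\min_{\pmb x\in\mathcal X}\mathrm{Adv}(\pmb x).$$
Following Ganesh, Maggs and Panigrahi (2023), we call $\pmb x$ *$(\alpha,\beta)$-robust* if
$$\pmb c(\pmb x)\le\alpha\,\mathrm{Opt}(\pmb c)+\beta\,\mathrm{Reg}\qquad\forall \pmb c\in\mathcal U. \tag{1}$$
A $\beta$-approximation for the regret problem is the same as a $(1,\beta)$-robust solution. Larger values of $\alpha$ weaken the requirement.

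The regret problem is polynomially solvable for selection (Averbakh, 2001) and for representatives selection (Dolgui and Kovalev, 2012). It is strongly NP-hard for shortest paths and spanning trees (Averbakh and Lebedev, 2004), and for assignments and $s$-$t$ cuts (Aissi, Bazgan and Vanderpooten, 2005, 2008). Kasperski and Zieliński (2006) showed that an optimal solution for the midpoint scenario $(\underline{\pmb c}+\overline{\pmb c})/2$ is always a 2-approximation. No better general guarantee has been found; see the surveys by Aissi et al. (2009) and Kasperski and Zieliński (2016). To the best of our knowledge, no constant-factor inapproximability result has been published for the interval regret version of a polynomially solvable problem.

Related questions are better understood. Instance-dependent improvements of the factor 2 are given by Chassein and Goerigk (2015) and by Gilbert and Spanjaard (2016). Mastin, Jaillet and Chin (2014) show that the problem becomes tractable if we may commit to a random solution. Hardness of approximation is known for explicit lists of scenarios (Kasperski and Zieliński, 2009), but intervals are far more restrictive. Guarantees of the form (1) for NP-hard nominal problems are developed by Ganesh et al. (2023) and by Klasing, Mömke and Naquin (2026). For recent progress on two-stage selection, see Goerigk, Henke and Wulf (2026).

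A small example shows where the factor 2 comes from. Consider a network with nodes $s,t,p,q$. The arcs $(s,p),(p,t),(s,q),(q,t)$ have capacities in $[0,1]$, and the arc $(p,q)$ has capacity 1. Table 1 lists the four cuts.

| source side | $\{s\}$ | $\{s,q\}$ | $\{s,p,q\}$ | $\{s,p\}$ |
|---|---|---|---|---|
| midpoint capacity | 1 | 1 | 1 | 2 |
| $\mathrm{Adv}$ | 2 | 1 | 2 | 3 |

*Table 1: Example in which a midpoint solution loses a factor of 2.*

Three cuts are optimal for the midpoint scenario. The middle one has only half the regret of the others, because it is close to both of them. This example only defeats one algorithm, and the good cut is easy to spot. The question is whether such a central solution can be hidden from every efficient algorithm.

*Our contribution.* We show that it can. Section 2 collects the required facts on the adversarial problem. In Section 3 we prove that the regret assignment problem is NP-hard to approximate within $2-\varepsilon$, so its approximation threshold is exactly 2. The result holds for $(\alpha,2-\varepsilon)$-robust solutions with arbitrary constant $\alpha$, and even when $\alpha$ and $1/\varepsilon$ are polylogarithmic. In the hard instances, the reasonable solutions form a plain representatives selection set, while the solution in hindsight has many more options. In Section 4 we treat directed and undirected $s$-$t$ cuts by a different method. We show that a ratio below 2 gives a constant-factor approximation for Min-UnCut. This is NP-hard by a recent preprint of OpenAI (2026), and was already known to be hard under the Unique Games Conjecture. Section 5 gives an unconditional lower bound for black-box algorithms, and Section 6 concludes.

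## 2 Adversarial problem

For $\pmb x,\pmb y\in\mathcal X$, let
$$\rho(\pmb x,\pmb y)=\max_{\pmb c\in\mathcal U}\big(\pmb c(\pmb x)-\pmb c(\pmb y)\big)=\overline{\pmb c}(\pmb x\setminus\pmb y)-\underline{\pmb c}(\pmb y\setminus\pmb x).$$
Let $\pmb c^{\pmb x}$ be the scenario that equals $\overline{\pmb c}$ on $\pmb x$ and $\underline{\pmb c}$ elsewhere. It attains this maximum for every $\pmb y$, which gives the well-known formula
$$\mathrm{Adv}(\pmb x)=\max_{\pmb y\in\mathcal X}\rho(\pmb x,\pmb y)=\overline{\pmb c}(\pmb x)-\mathrm{Opt}(\pmb c^{\pmb x}). \tag{2}$$
For completeness, we recall the upper bound that our results match.

**Observation 1** (Kasperski and Zieliński, 2006)**.** *An optimal solution $\pmb x^\circ$ for the midpoint scenario satisfies $\mathrm{Adv}(\pmb x^\circ)\le2\,\mathrm{Reg}$.*

*Proof.* Let $\pmb x$ have minimum regret. Midpoint optimality of $\pmb x^\circ$ says that $\rho(\pmb x^\circ,\pmb x)\le\rho(\pmb x,\pmb x^\circ)$. Hence, for every $\pmb y$,
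$$\rho(\pmb x^\circ,\pmb y)\le\rho(\pmb x^\circ,\pmb x)+\rho(\pmb x,\pmb y)\le\rho(\pmb x,\pmb x^\circ)+\rho(\pmb x,\pmb y)\le2\,\mathrm{Reg}.\qquad\square$$

We describe the assignment problem by cycle covers. A *cycle cover* of a complete digraph with loops is an arc set that enters and leaves every node exactly once. Cycle covers correspond to the perfect matchings between two copies of the node set. To bound the adversary from above, we dualize the innermost problem, as Goerigk et al. (2020) do for the recovery step.

**Lemma 1.** *Let $\pmb x$ be a cycle cover. Suppose that node potentials $p^{\mathrm{in}},p^{\mathrm{out}}$ satisfy $c^{\pmb x}_{uu'}\ge p^{\mathrm{in}}(u')-p^{\mathrm{out}}(u)$ for every arc $(u,u')$. Then*
$$\mathrm{Adv}(\pmb x)\le\overline{\pmb c}(\pmb x)-\sum_u\big(p^{\mathrm{in}}(u)-p^{\mathrm{out}}(u)\big).$$

*Proof.* Summing the inequalities over any cycle cover shows that $\mathrm{Opt}(\pmb c^{\pmb x})\ge\sum_u(p^{\mathrm{in}}(u)-p^{\mathrm{out}}(u))$. Now apply (2). $\square$

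## 3 Hardness of assignment

**Theorem 1.** *Let $\alpha\ge1$ and $\varepsilon>0$ be constants. Unless P = NP, no polynomial-time algorithm finds an $(\alpha,2-\varepsilon)$-robust solution for the assignment problem with interval uncertainty. In particular, the min-max regret assignment problem is NP-hard to approximate within $2-\varepsilon$.*

*Proof.* We reduce from Label Cover. An instance consists of a bipartite multigraph $(V,W,E)$ without isolated vertices, an ordered label set $\Sigma$, an integer $q$, and a map $\pi_e:\Sigma\to[q]$ for each edge $e$. A labeling chooses $a_v\in\Sigma$ for each $v\in V$ and $b_w\in[q]$ for each $w\in W$. It satisfies the edge $e=(v,w)$ if $\pi_e(a_v)=b_w$. The *value* of the instance is the largest fraction of edges that a labeling can satisfy. For every constant $\eta>0$, it is NP-hard to distinguish value 1 from value at most $\eta$ (Arora et al., 1998; Raz, 1998).

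We may assume that $\alpha$ is an integer and $\varepsilon<1$. Set
$$L=\lceil2/\varepsilon\rceil,\qquad M=(\alpha+2)(2L+1)|E|.$$

**Construction.** The digraph contains a *root* $r(v)$ for each $v\in V$. For each $e\in E$ and $\tau\in[L]$, it also contains

- a *token* node $t(e,\tau)$;
- two *gate* nodes $\mathrm{in}(e,\tau,b)$ and $\mathrm{out}(e,\tau,b)$ for each $b\in[q]$;
- an *item arc* $h(e,\tau,a)$ with two new end nodes for each $a\in\Sigma$.

We connect these parts in three ways.

1. *Label cycles.* For each $v\in V$ and $a\in\Sigma$ there is a cycle $Z(v,a)$. It starts at $r(v)$ and goes through the edges $e$ at $v$ in a fixed order. For each such edge it traverses $h(e,1,a),\dots,h(e,L,a)$. At the end it returns to $r(v)$. The connecting arcs of this cycle that lead to the tail of some $h(e,1,a)$ are called *entry arcs*.
2. *Lanes.* For each $(e,\tau,b)$ there is a path from $\mathrm{in}(e,\tau,b)$ to $\mathrm{out}(e,\tau,b)$. It traverses the item arcs $h(e,\tau,a)$ with $\pi_e(a)=b$ in increasing order of $a$. If there is no such $a$, it is a single connecting arc.
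3. *Switch arcs.* Let $e,e'$ be edges at the same $w\in W$, possibly equal, and let $\tau\in[L]$. We add the arcs $t(e,\tau)\to\mathrm{in}(e',\tau,1)$ and $\mathrm{out}(e',\tau,q)\to t(e,\tau)$. For each $b<q$, we also add $\mathrm{out}(e,\tau,b)\to\mathrm{in}(e',\tau,b+1)$.

Distinct lanes are node-disjoint, and distinct label cycles meet only in roots. The cost intervals are given in Table 2.

| arcs | interval |
|---|---|
| item arcs | $[0,1]$ |
| entry arcs; loops at tokens | $[1,1]$ |
| other connecting arcs of label cycles; loops at nodes other than roots and tokens | $[0,0]$ |
| connecting arcs of lanes; switch arcs; loops at roots | $[0,M]$ |
| all remaining arcs | $[M,M]$ |

*Table 2: Instance used in the reduction for the assignment problem.*

Call a cycle cover *regular* if it has no arc with upper cost $M$. Such a cover can only use arcs of label cycles and loops at nodes other than roots. It therefore consists of one cycle $Z(v,a_v)$ for each $v\in V$, together with loops at all remaining nodes. In other words, it selects one representative from each part $\{Z(v,a):a\in\Sigma\}$. It contains $L|E|$ item arcs, $|E|$ entry arcs and $L|E|$ token loops, so
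$$\overline{\pmb c}(\pmb x)=(2L+1)|E|\qquad\text{for every regular }\pmb x. \tag{3}$$

The idea is as follows. In hindsight, a token can avoid its loop by traveling along one lane for each position $b=1,\dots,q$. The trip is free if it avoids the item arcs of $\pmb x$. If all edges at $w$ project to the same label $b$, then every lane at position $b$ is blocked. If they disagree, most tokens can switch lanes and pass. We must also show that combining lanes with parts of label cycles does not help the adversary.

**Claim 1.** *If the value is 1, then $\mathrm{Reg}\le(L+1)|E|$.*

Take a labeling that satisfies all edges, and let $\pmb x$ be the regular cover with the cycles $Z(v,a_v)$. We define potentials with values in $\{0,1\}$. Tokens have $p^{\mathrm{out}}=0$ and $p^{\mathrm{in}}=1$. Every other node has a single value $p=p^{\mathrm{in}}=p^{\mathrm{out}}$, and roots have $p=0$.

For $e=(v,w)$, write $a\prec_ea'$ if $(\pi_e(a),a)$ is lexicographically smaller than $(\pi_e(a'),a')$. Set
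$$\begin{aligned}
p(\mathrm{in}(e,\tau,b))&=\mathbf 1[b>b_w], & p(\text{tail of }h(e,\tau,a))&=\mathbf 1[a_v\prec_e a],\\
p(\mathrm{out}(e,\tau,b))&=\mathbf 1[b\ge b_w], & p(\text{head of }h(e,\tau,a))&=\mathbf 1[a_v\preceq_e a].
\end{aligned}$$
The condition of Lemma 1 can only fail on an arc along which the potential rises from 0 to 1. We check that each such arc has cost at least 1 in $\pmb c^{\pmb x}$.

- Since $\pi_e(a_v)=b_w$, the potential is 0 throughout lane $(e,\tau,b)$ if $b<b_w$, and 1 throughout if $b>b_w$. On the lane with $b=b_w$, it changes only along $h(e,\tau,a_v)$. This arc belongs to $\pmb x$ and has cost 1. This covers all item arcs and all connecting arcs of lanes.
- The potential does not change along switch arcs. Indeed, $\mathbf 1[b\ge b_w]=\mathbf 1[b+1>b_w]$, every gate $\mathrm{in}(e,\tau,1)$ has potential 0, and every gate $\mathrm{out}(e,\tau,q)$ has potential 1.
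- On a label cycle, the potential does not rise from the head of $h(e,\tau,a)$ to the tail of $h(e,\tau+1,a)$. It also does not rise along the last arc, which ends in a root. All other connecting arcs are entry arcs and have cost 1.
- The only loops with a rise are the token loops, which have cost 1. All remaining arcs have cost $M$.

There are $L|E|$ tokens. Lemma 1 and (3) give $\mathrm{Adv}(\pmb x)\le(2L+1)|E|-L|E|$, which proves the claim.

**Claim 2.** *Every regular cover $\pmb x$ yields, in polynomial time, a labeling that satisfies at least $\mathrm{Opt}(\pmb c^{\pmb x})/L$ edges.*

Let $\pmb x$ use the cycles $Z(v,a_v)$. For $w\in W$, let $b_w$ be a most frequent value of $\pi_e(a_v)$ among the edges $e=(v,w)$, and let $\kappa_w$ be its frequency. This labeling satisfies $\sum_w\kappa_w$ edges.

Fix $w$ and $\tau$. For an edge $e=(v,w)$, lane $(e,\tau,b)$ contains an arc of $\pmb x$ only if $\pi_e(a_v)=b$. So for each $b$, at least $\deg(w)-\kappa_w$ of these lanes avoid $\pmb x$. Using switch arcs, we form $\deg(w)-\kappa_w$ node-disjoint cycles, each consisting of one token and one such lane for every $b\in[q]$. All arcs of these cycles have cost 0 in $\pmb c^{\pmb x}$.

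We do this for all $w$ and $\tau$, and cover the remaining nodes by loops. The root loops are not in $\pmb x$, so only the loops at unused tokens have positive cost. Hence $\mathrm{Opt}(\pmb c^{\pmb x})\le L\sum_w\kappa_w$, which proves the claim.

**Conclusion.** Suppose that the value is 1, and let $\pmb x$ be $(\alpha,2-\varepsilon)$-robust. If $\pmb x$ were not regular, then (3) and Claim 1 would give
$$\overline{\pmb c}(\pmb x)\ge M>\alpha(2L+1)|E|+2(L+1)|E|\ge\alpha\,\mathrm{Opt}(\overline{\pmb c})+(2-\varepsilon)\mathrm{Reg},$$
contradicting (1). So $\pmb x$ is regular. Applying (1) to the scenario $\pmb c^{\pmb x}$ gives
$$\alpha\,\mathrm{Opt}(\pmb c^{\pmb x})\ge(2L+1)|E|-(2-\varepsilon)(L+1)|E|\ge(\varepsilon L-1)|E|\ge\tfrac{\varepsilon}{2}L|E|.$$
By Claim 2, we obtain a labeling that satisfies a fraction of at least $\varepsilon/(2\alpha)$ of the edges. This distinguishes value 1 from value at most $\eta$ for any $\eta<\varepsilon/(2\alpha)$. $\square$

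The proof also shows that the optimal value cannot be estimated. If the Label Cover value is at most $\eta\le 1$, then (2), (3) and Claim 2 give $\mathrm{Adv}(\pmb x)\ge(2-\eta)L|E|$ for regular $\pmb x$. All other covers have regret at least $M-(2L+1)|E|$, which is larger. Comparing with Claim 1, we see that no polynomial-time computable lower bound is always within a factor $2-\varepsilon$ of $\mathrm{Reg}$, unless P = NP.

The reduction has size polynomial in $1/\varepsilon$, so the parameters need not be constant.

**Corollary 1.** *Let $\gamma>0$ be a constant. Unless P = NP, no polynomial-time algorithm finds a $(\log^\gamma n,\,2-\log^{-\gamma}n)$-robust solution for the assignment problem.*

*Proof.* Dinur and Steurer (2014) show the following for every constant $d$: for Label Cover instances of size $N$ with at most $N$ labels, it is NP-hard to distinguish value 1 from value at most $\log^{-d}N$. Apply the reduction with $\alpha=1/\varepsilon=\lceil\log^{\gamma+1}N\rceil$. Then $n=N^{O(1)}$, so $\log^\gamma n\le\alpha$ for large $N$. On an instance of value 1, the algorithm would let us satisfy a fraction $1/(2\alpha^2)$ of the edges. This exceeds $\log^{-d}N$ for $d=2\gamma+3$ and large $N$. $\square$

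Several polynomially solvable problems contain the assignment problem as a special case. Together with Observation 1, this gives the following.

**Corollary 2.** *Unless P = NP, the best constant approximation ratio is exactly 2 for the interval min-max regret versions of assignment, perfect matching, integral minimum cost flow with unit capacities, and minimum cost common basis of two matroids.*

## 4 Hardness of minimum cut

We now let $\mathcal X$ be the set of cuts $\delta(S)$ with $s\in S$ and $t\notin S$. In a directed network, $\delta(S)$ is the set of arcs leaving $S$. Allowing arbitrary separating arc sets would make no difference, since each of them contains such a cut.

Cuts form a lattice, so we cannot force the choice of exactly one label cycle as in Section 3. We use a different source problem. In Min-UnCut, we are given a graph $Q=(V,E)$ and seek signs $\sigma:V\to\{-1,1\}$ that minimize the number $\mathrm{unc}(\sigma)$ of edges whose ends have equal signs.

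**Theorem 2.** *Let $\alpha\ge1$ and $\varepsilon>0$ be constants. Suppose that some polynomial-time algorithm*

1. *finds an $(\alpha,2-\varepsilon)$-robust $s$-$t$ cut in directed networks, or*
2. *finds a $(2-\varepsilon)$-approximation for the min-max regret $s$-$t$ cut problem in undirected networks.*

*Then Min-UnCut has a polynomial-time constant-factor approximation algorithm.*

The gadget is a high-dimensional version of Table 1. The adversary is in effect restricted to monotone Boolean functions, and every coordinate function is within distance $1/2$ of all of them. Other central functions, such as majority, are made expensive by a small charge on total influence. Charging total influence in a cut problem follows Chawla et al. (2006). Combining influence bounds with symmetries of the cube follows Khot and Naor (2006).

We may assume that $1/\varepsilon$ is an integer. Fix the constants and sets
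$$\gamma=\varepsilon/16,\qquad m=2/\gamma^3,\qquad\Lambda=\{-1,1\}^m,\qquad\Omega=\{0,1\}^\Lambda,\qquad\omega=|\Omega|.$$
Let $f:\Omega\to\{0,1\}$, and let $z\in\Omega$ be uniformly random. We write

- $\mathrm{bal}(f)=\min\{\Pr[f(z)=0],\Pr[f(z)=1]\}$;
- $\mathrm{dist}(f,f')=\Pr[f(z)\ne f'(z)]$;
- $\mathrm{Inf}_\ell(f)$ for the probability that flipping $z_\ell$ changes $f(z)$, and $I(f)=\sum_{\ell\in\Lambda}\mathrm{Inf}_\ell(f)$.

For $j\in[m]$, let $\varphi_j:\Lambda\to\Lambda$ negate the $j$-th entry. Define $z^j\in\Omega$ by $z^j_\ell=z_{\varphi_j(\ell)}$, and set $f^j(z)=f(z^j)$. Note that $(f^j)^j=f$.

**Lemma 2.** *A nonconstant function $f$ satisfies $f^j=f$ for at most $4I(f)/\mathrm{bal}(f)$ indices $j\in[m]$.*

*Proof.* Let $\theta=\Pr[f(z)=1]$ and $K=I(f)/(4\theta(1-\theta))$. The theorem of Kahn, Kalai and Linial (1988), in the form given by O'Donnell (2014, Section 9.6), states that $\max_\ell\mathrm{Inf}_\ell(f)\ge(9/K^2)\,9^{-K}$. Since $K^2\le3^K$ and $K\le I(f)/(2\,\mathrm{bal}(f))$, we get
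$$\max_\ell\mathrm{Inf}_\ell(f)\ge27^{-K}\ge2^{-3I(f)/\mathrm{bal}(f)}.$$
Suppose that $f^j=f$ for $k$ indices $j$. The corresponding maps $\varphi_j$ generate a group whose orbits on $\Lambda$ have size $2^k$, and the influences are constant on each orbit. Hence $I(f)\ge2^{k-3I(f)/\mathrm{bal}(f)}$. The lemma follows because $\log_2I(f)\le I(f)/\mathrm{bal}(f)$. $\square$

A *partial signing* is a map $\psi:V\to\{-1,0,1\}$. An edge $\{a,b\}$ is *bad* for $\psi$ if $\psi(a)+\psi(b)\ne0$. The main step is to use the regret algorithm to sign a constant fraction of the vertices with few bad edges.

**Lemma 3.** *Suppose that one of the algorithms in Theorem 2 exists. Let $Q=(V,E)$ be a graph, let $\mu$ be a rational probability distribution on $V$, and let $g\ge1$ be an integer with $\min_\sigma\mathrm{unc}(\sigma)\le g$. Then we can find in polynomial time a partial signing $\psi$ with $\mu(\{a:\psi(a)\ne0\})\ge\gamma/2$ and at most $4\omega g/\gamma^2$ bad edges.*

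*Proof.* For a tuple $\pmb v$ of vertices, let $\mu(\pmb v)=\prod_i\mu(v_i)$. For $\pmb w\in V^{m-1}$, let $\pmb w[j,a]\in V^m$ be the tuple obtained by inserting $a$ at position $j$. Expectations over tuples refer to these product distributions.

**Construction.** The network has the nodes $s$, $t$ and $(\pmb v,z)$ for $\pmb v\in V^m$ and $z\in\Omega$. Its connections are listed in Table 3. There, $z'$ ranges over all points obtained from $z$ by changing one 0 into a 1. The last row ranges over all $j\in[m]$, $\pmb w\in V^{m-1}$, $\{a,b\}\in E$ and $z\in\Omega$.

| type | connection | interval |
|---|---|---|
| terminal | arcs $s\to(\pmb v,z)$ and $(\pmb v,z)\to t$ | $[0,\ \mu(\pmb v)/\omega]$ |
| order | arc $(\pmb v,z)\to(\pmb v,z')$ | $[1,1]$ |
| influence | edge between $(\pmb v,z)$ and $(\pmb v,z')$ | $[0,\ 2\gamma\mu(\pmb v)/\omega]$ |
| consistency | edge between $(\pmb w[j,a],z)$ and $(\pmb w[j,b],z^j)$ | $[0,\ \gamma\mu(\pmb w)/(mg\omega)]$ |

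*Table 3: Instance used in the reduction for the minimum cut problem.*

In the directed case, each edge stands for two opposite arcs with the stated interval. In the undirected case, the terminal arcs become edges, and each order arc $(u,u')$ is replaced by the edges $\{u,u'\}$, $\{u,t\}$ and $\{s,u'\}$ of fixed capacity $1/2$. These three edges contribute $3/2$ to $\delta(S)$ if $u\in S$ and $u'\notin S$, and $1/2$ otherwise. So they act like the order arc, up to a constant that cancels in every regret. Parallel connections can be merged by adding their intervals. The network has polynomial size, since $m$ and $\omega$ are constants.

A cut $\pmb x=\delta(S)$ is described by functions $f_{\pmb v}:\Omega\to\{0,1\}$, where $f_{\pmb v}(z)=1$ if and only if $(\pmb v,z)\in S$. It cuts no order arc exactly when all $f_{\pmb v}$ are monotone. The total upper capacity of the influence and consistency edges that it cuts is
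$$\mathrm{Pen}(\pmb x)=\gamma\,\mathbb E_{\pmb v}I(f_{\pmb v})+\frac{\gamma}{g}\,\mathbb E_{j,\pmb w}\sum_{\{a,b\}\in E}\mathrm{dist}\big(f_{\pmb w[j,a]},\,f^j_{\pmb w[j,b]}\big), \tag{4}$$
where $j$ is uniform in $[m]$.

Let $\pmb y$ be a second cut, described by functions $f'_{\pmb v}$. At a node where the two cuts agree, they cut the same terminal arc. At a node where they differ, they cut different ones. So the terminal arcs contribute exactly $\mathbb E_{\pmb v}\,\mathrm{dist}(f_{\pmb v},f'_{\pmb v})$ to $\rho(\pmb x,\pmb y)$.

**A cut with small regret exists.** Let $\mathrm{unc}(\sigma)\le g$, and define $\pmb x^\star$ by
$$f_{\pmb v}(z)=z_{(\sigma(v_1),\dots,\sigma(v_m))}.$$
These functions are monotone and have total influence 1. If $\sigma(a)\ne\sigma(b)$, then $f_{\pmb w[j,a]}=f^j_{\pmb w[j,b]}$. Therefore $\mathrm{Pen}(\pmb x^\star)\le2\gamma$.

If $\pmb y$ cuts an order arc, then $\rho(\pmb x^\star,\pmb y)\le2\gamma+1-1$. Otherwise, every $f'_{\pmb v}$ is monotone. Pair up the points of $\Omega$ that differ only in the coordinate on which $f_{\pmb v}$ depends. On each pair, $f_{\pmb v}$ takes the values $(0,1)$, and $f'_{\pmb v}$ takes the values $(0,0)$, $(0,1)$ or $(1,1)$. Hence $\mathrm{dist}(f_{\pmb v},f'_{\pmb v})\le1/2$. We conclude that
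$$\mathrm{Reg}\le\tfrac12+2\gamma,\qquad\text{and so}\qquad(2-\varepsilon)\,\mathrm{Reg}\le1-4\gamma. \tag{5}$$

**Properties of the computed cut.** Let $\pmb x$, with functions $f_{\pmb v}$, be the output of the algorithm. We claim that
$$\rho(\pmb x,\pmb y)\le1-4\gamma\qquad\text{whenever all functions }f'_{\pmb v}\text{ of }\pmb y\text{ are constant.} \tag{6}$$
In the undirected case, this is immediate from (5). In the directed case, take the scenario $\pmb c$ that equals $\underline{\pmb c}$ on $\pmb y$ and $\overline{\pmb c}$ elsewhere. Since $\pmb y$ cuts no order arc, we have $\mathrm{Opt}(\pmb c)=\pmb c(\pmb y)=0$ and $\rho(\pmb x,\pmb y)=\pmb c(\pmb x)$. So (6) follows from (1) and (5), whatever the value of $\alpha$.

For such a cut $\pmb y$, each of the four types in Table 3 makes a nonnegative contribution to $\rho(\pmb x,\pmb y)$. We apply (6) twice. First let all $f'_{\pmb v}$ be zero. Then $\pmb y$ cuts no influence or consistency edge, so
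$$\mathrm{Pen}(\pmb x)\le1. \tag{7}$$
Next let $f'_{\pmb v}$ be constantly equal to a least frequent value of $f_{\pmb v}$. Then $\mathrm{dist}(f_{\pmb v},f'_{\pmb v})=1-\mathrm{bal}(f_{\pmb v})$, so
$$\mathbb E_{\pmb v}\,\mathrm{bal}(f_{\pmb v})\ge4\gamma. \tag{8}$$

Since $\mathrm{bal}\le1/2$, inequality (8) implies that $\mathrm{bal}(f_{\pmb v})\ge2\gamma$ with probability at least $4\gamma$. By (4), (7) and Markov's inequality, $I(f_{\pmb v})>1/(2\gamma^2)$ has probability at most $2\gamma$. So with probability at least $2\gamma$, we have both $\mathrm{bal}(f_{\pmb v})\ge2\gamma$ and $I(f_{\pmb v})\le1/(2\gamma^2)$. In this case, Lemma 2 shows that $f^j_{\pmb v}=f_{\pmb v}$ for at most $1/\gamma^3=m/2$ indices $j$. Hence
$$\Pr_{\pmb v,j}\big[f^j_{\pmb v}\ne f_{\pmb v}\big]\ge\gamma. \tag{9}$$

**Decoding.** Fix a total order on the functions $\Omega\to\{0,1\}$. Let $\mathrm{sgn}_j(f)$ be $1$, $0$ or $-1$ according to whether $f>f^j$, $f=f^j$ or $f<f^j$. Then $\mathrm{sgn}_j(f^j)=-\mathrm{sgn}_j(f)$. Every pair $(j,\pmb w)$ defines a partial signing
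$$\psi_{j,\pmb w}(a)=\mathrm{sgn}_j\big(f_{\pmb w[j,a]}\big).$$

Choose $(j,\pmb w)$ at random. By (9), the support of $\psi_{j,\pmb w}$ has expected $\mu$-weight at least $\gamma$. It therefore has weight at least $\gamma/2$ with probability at least $\gamma/2$.

If $\{a,b\}$ is bad for $\psi_{j,\pmb w}$, then $f_{\pmb w[j,a]}\ne f^j_{\pmb w[j,b]}$, so these two functions have distance at least $1/\omega$. By (4) and (7), the expected number of bad edges is at most $\omega g/\gamma$. It exceeds $4\omega g/\gamma^2$ with probability at most $\gamma/4$.

Thus some pair $(j,\pmb w)$ meets both requirements, and we find it by enumeration. $\square$

*Proof of Theorem 2.* Bipartite graphs can be solved exactly, so assume that the optimum is positive. We run the following procedure for each $g=1,\dots,|E|$ and return the best result.

Start with any signing $\sigma$, and let $u=\mathrm{unc}(\sigma)$. Mark one end of each of the $u$ edges whose ends have equal signs. Let $\mu(a)$ be the number of marks at $a$, divided by $u$. Compute $\psi$ as in Lemma 3, and obtain $\sigma'$ by overwriting $\sigma$ with $\psi$ wherever $\psi\ne0$. If $\mathrm{unc}(\sigma')<u$, repeat with $\sigma'$. Otherwise, or if no suitable $\psi$ is found, stop and keep $\sigma$. There are at most $|E|$ rounds.

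Consider the run in which $g$ equals the optimum. An edge with equal signs under $\sigma'$ is either bad for $\psi$ or has both ends outside the support of $\psi$. In the second case, it already had equal signs under $\sigma$, and its mark lies outside the support. Hence
$$\mathrm{unc}(\sigma')\le(1-\gamma/2)\,u+4\omega g/\gamma^2.$$
The procedure can therefore stop only when $u\le(8\omega/\gamma^3)\,g$. The factor $8\omega/\gamma^3$ depends only on $\varepsilon$. $\square$

Khot, Kindler, Mossel and O'Donnell (2007) show that the Unique Games Conjecture makes Min-UnCut NP-hard to approximate within any constant. The preprint of OpenAI (2026) states this without the conjecture: for every fixed $C>1$, approximating Min-UnCut within a factor $C$ is NP-hard, even on simple unweighted graphs. The following corollary is the only place where we use either result.

**Corollary 3.** *Unless P = NP, the best constant approximation ratio for the interval min-max regret $s$-$t$ cut problem is exactly 2, in both directed and undirected networks. If the result of OpenAI (2026) is not used, this holds under the Unique Games Conjecture.*

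## 5 Black-box algorithms

The midpoint algorithm accesses $\mathcal X$ through a single call to a nominal solver. Our last result shows, without complexity assumptions, that subexponentially many calls give no better constant. It holds already for matroid bases with identical intervals. We hide a set of low rank in a uniform matroid, a technique known from lower bounds for submodular optimization (see Svitkina and Fleischer, 2011).

**Theorem 3.** *Let $\alpha\ge1$, $0<\varepsilon<1$ and $n=2k$. Consider a randomized algorithm that makes at most $N$ independence queries to a matroid on $[n]$, where all cost intervals are $[0,1]$. For some matroid, it returns an $(\alpha,2-\varepsilon)$-robust basis with probability at most $(N+1)e^{-\varepsilon^2n/16}$.*

*Proof.* For a $k$-element set $Y\subseteq[n]$, let $\mathcal M_Y$ be the laminar matroid whose independent sets $J$ satisfy
$$|J|\le k\qquad\text{and}\qquad|J\cap Y|\le(1/2+\varepsilon/4)k.$$
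The set $\pmb x^\star=[n]\setminus Y$ is a basis. For every basis $\pmb y$, we have $\rho(\pmb x^\star,\pmb y)=|\pmb x^\star\setminus\pmb y|=|\pmb y\cap Y|$. Hence
$$(2-\varepsilon)\,\mathrm{Reg}\le(2-\varepsilon)(1/2+\varepsilon/4)k<k.$$

Choose $Y$ uniformly at random. By Hoeffding's (1963) inequality for sampling without replacement, a fixed set of at most $k$ elements is dependent in $\mathcal M_Y$ with probability at most $e^{-2(\varepsilon/4)^2k}=e^{-\varepsilon^2n/16}$.

Fix the random choices of the algorithm and run it on the uniform matroid of rank $k$. Let $\pmb x$ be its output, which we may assume to have $k$ elements. With probability at least $1-(N+1)e^{-\varepsilon^2n/16}$, all of its queries have the same answers in $\mathcal M_Y$, and $[n]\setminus\pmb x$ is a basis of $\mathcal M_Y$. In this event, the algorithm also returns $\pmb x$ on $\mathcal M_Y$. The scenario $\pmb c^{\pmb x}$ has $\pmb c^{\pmb x}(\pmb x)=k$ and $\mathrm{Opt}(\pmb c^{\pmb x})=0$, so (1) fails. Averaging over the random choices gives a set $Y$ as required. $\square$

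The greedy algorithm solves the nominal problem with $n$ independence queries. So Theorem 3 also applies to algorithms that call a nominal solver, where each call counts as $n$ queries.

## 6 Conclusions

In this paper we asked how well the min-max regret of a combinatorial problem can be approximated when its costs lie in intervals. Solving one nominal problem gives a factor of 2. We showed that this cannot be improved in general.

For assignments, any smaller constant is NP-hard to achieve, even if the benchmark in hindsight is inflated by a polylogarithmic factor. For $s$-$t$ cuts, any smaller constant would approximate Min-UnCut within a constant factor. For matroids given by an oracle, it requires exponentially many queries. In each case, there is a solution with only half the regret of the obvious ones, but it cannot be found efficiently.

Our reductions do not apply to shortest paths or spanning trees, and we make no claim about these problems. Several other questions arise. Both network reductions use intervals of very different widths, and it would be interesting to know whether the threshold remains 2 when all intervals are $[0,1]$. For assignments, this asks for the smallest number $k$ of exchanges with which some fixed solution can be recovered to every other solution. It is also natural to ask whether Theorem 3 has a counterpart for explicitly given linear matroids, and whether the cut result can be derived directly from Label Cover.
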